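\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\onto}{\xrightarrow{\textnormal{\tiny onto}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Inward Cusps and Bi-conformal Energy]
{Inward Cusps and Bi-conformal Energy:\\ A Proof without Boundary Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Onninen and Zhu determined which exponential inward cusps can be
pressed into a ball by a homeomorphism of bi-conformal energy. We give a short
proof of their theorem that never extends the mapping to the boundary. It
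estimates one distance from above and from below by the same Sobolev
inequality. The argument also yields an integral test for general cusps and
settles the borderline exponent $p=n-1$ for the slit ball.
\end{abstract}

\maketitle

\section{Introduction}

This note is about homeomorphisms $h$ of the open unit ball $\BB\subset\R^n$,
$n\ge3$, onto a ball from which a thin spike has been removed. The inverse of
$h$ is always denoted by $f$.

\subsection{Bi-conformal Energy}
A homeomorphism $h$ between bounded domains has \emph{finite conformal energy}
if it lies in the Sobolev class $\W^{1,n}$. Following \cite{IOZ}, it is of
\emph{bi-conformal energy} if $f$ lies in $\W^{1,n}$ as well. This class
contains the quasiconformal mappings, and one asks which singular boundaries it
can produce from a ball.

\subsection{Inward Cusps}
Points of $\R^n=\R\times\R^{n-1}$ are written as $(t,x)$ in the source and as
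$(s,y)$ in the target. A \emph{profile} is a continuous nondecreasing function
$u\colon[0,1]\to[0,1]$ with $u(0)=0$. It defines the domain
\[
\BB_u=\BB\setminus\{(s,y)\colon 0\le s<1,\ \abs y\le u(s)\}.
\]
Gehring and V\"ais\"al\"a \cite{GV} showed that quasiconformal mappings of the
ball cannot create an inward cusp. Iwaniec, Onninen and Zhu \cite{IOZ} found
that mappings of bi-conformal energy can, up to a sharp exponential threshold.
Other bi-Sobolev energies are the subject of their sequel \cite{IOZ3}. For a
related planar problem see \cite{IOZ2}, and the simpler proof of its necessity
part in \cite{Z}.

\subsection{The Slit Ball}
The profile $u\equiv0$ gives $\BB\setminus\mathbf I$, where
$\mathbf I=[0,1)\times\{0\}$. By \cite{IOZ}, a homeomorphism
$h\colon\BB\onto\BB\setminus\mathbf I$ of finite conformal energy can have
$f\in\W^{1,p}$ when $p<n-1$, but not when $p>n-1$. The remaining exponent is
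left open there. It will follow at once from the estimates we need for cusps.

\begin{theorem}\label{thm:slit}
Let $n\ge3$. If a homeomorphism $h\colon\BB\onto\BB\setminus\mathbf I$ has
finite conformal energy, then $f\notin\W^{1,n-1}(\BB\setminus\mathbf I,\R^n)$.
\end{theorem}

\subsection{Main Result}
Our purpose is a simple proof of the Main Theorem of \cite{IOZ}.

\begin{theorem}[Iwaniec--Onninen--Zhu]\label{thm:main}
Let $n\ge3$, $\alpha>0$ and $u(s)=\exp(1-s^{-\alpha})$.
\begin{enumerate}
\item[(i)] For $\alpha\ge n$ and $p>n-1$, no homeomorphism
$h\colon\BB\onto\BB_u$ satisfies both $h\in\W^{1,n}(\BB,\R^n)$ and
$f\in\W^{1,p}(\BB_u,\R^n)$.
\item[(ii)] For $\alpha<n$, some orientation preserving homeomorphism
$h\colon\BB\onto\BB_u$ in $\W^{1,n}(\BB,\R^n)$ has a Lipschitz inverse.
\end{enumerate}
\end{theorem}

The proof of (i) in \cite{IOZ}, the only one known to us, takes place on the
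boundary. It extends $h$ to $\overline\BB$ by a theorem from \cite{IO}, uses
the monotonicity of the boundary map, and applies the Jordan--Brouwer theorem
to the preimages of cross-sections of the cusp. After locating the preimage of
the tip, it establishes a modulus of continuity at that point.

We replace these steps by one observation. \emph{If an $(n-2)$-sphere
$\Sigma\subset\BB_u$ encircles the cusp, then the convex hull of $f(\Sigma)$
meets the image under $f$ of the negative axis.} A thin cusp is encircled by
very small spheres. Hence $f$ brings the negative axis very close to the part
of $\BB_u$ where $s>\tau$. The first coordinate of $h$ must rise by $\tau$
across this narrow gap, and that costs too much energy.

The analytic tools are old. Sobolev's inequality on spheres is already applied
to both $h$ and $f$ in \cite{IOZ}. Our lower bound for the gap is Loewner's
capacity estimate \cite{L}, derived by Gehring's method of oscillation on
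spheres \cite{G}. Playing topology against capacity goes back to \cite{GV}, and
contracting spheres within a domain is a familiar device in quasiconformal
geometry, see for instance \cite{HY}. For (ii) we keep the axial stretching of
\cite{IOZ}. We write it as one formula on $\BB$ itself, so that no bi-Lipschitz
equivalences with model domains need to be checked.

A few more lines give the following test. It covers the exponential profiles
and all the convex model cusps of \cite{IOZ}.

\begin{theorem}\label{thm:test}
Let $n\ge3$. Let $u$ be a profile of class $\mathscr C^1(0,1]$ with $u(1)=1$
and $su'(s)\ge c\,u(s)>0$ on $(0,1]$, for some constant $c>0$. The following
are equivalent.
\begin{enumerate}
\item[(a)] Some homeomorphism $h\colon\BB\onto\BB_u$ of finite conformal energy
has $f\in\W^{1,p}(\BB_u,\R^n)$ for some $p>n-1$.
\item[(b)] $\displaystyle\int_0^1s^{n-1}\log\frac1{u(s)}\dd s<\infty$.
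\item[(c)] Some homeomorphism $h\colon\BB\onto\BB_u$ of finite conformal energy
has a Lipschitz inverse.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:pre}
and~\ref{sec:main}.

\section{Prerequisites}\label{sec:pre}

The letter $C$ stands for a positive constant, not always the same, which never
depends on the parameter $\tau$ below. We freely slice and truncate Sobolev
functions, and extend them from a ball to $\R^n$. Beyond that we quote two
classical facts. The first is Brouwer's theorem that a sphere is not
contractible. The second is the Sobolev embedding on a sphere $S\subset\R^k$ of
radius $\rho$, where $k\ge2$: if $k-1<q<\infty$, then every
$w\in\W^{1,q}(S,\R^m)$ has a continuous representative, and this satisfies
\begin{equation}\label{eq:sob}
\big(\diam w(S)\big)^q\le C\rho^{\,q-k+1}\int_S\abs{Dw}^q,
\qquad C=C(k,m,q);
\end{equation}
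compare \cite[Lemma 2.19]{HK}. We use it in integrated form.

\begin{lemma}\label{lem:ring}
Let $k\ge2$, $k-1<q<\infty$ and $A=\{z\in\R^k\colon r<\abs{z-a}<R\}$, where
$0\le r<R$. Let $w\in\W^{1,q}(A,\R^m)$ be continuous on an open set
$U\subset A$. Suppose that each sphere $S_\rho=\{\abs{z-a}=\rho\}$ in $A$
contains points $z,z'\in U$ with $\abs{w(z)-w(z')}\ge\lambda>0$. Then
\[
\lambda^q\int_r^R\rho^{\,k-1-q}\dd\rho\le C\int_A\abs{Dw}^q,
\qquad C=C(k,m,q).
\]
\end{lemma}

\begin{proof}
For almost every $\rho$ the restriction of $w$ to $S_\rho$ is in $\W^{1,q}$,
and its continuous representative equals $w$ everywhere on $U\cap S_\rho$.
So \eqref{eq:sob} gives
$\lambda^q\rho^{\,k-1-q}\le C\int_{S_\rho}\abs{Dw}^q$. Integrate in $\rho$.
\end{proof}

Now let $u$ be any profile and $h\colon\BB\onto\BB_u$ a homeomorphism. Fix
$\tau_\circ\in(0,\frac14]$ with $u(2\tau_\circ)\le\frac14$. For
$0<\tau\le\tau_\circ$ put
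\[
E=f\big((-1,0)\times\{0\}\big),\qquad
F_\tau=f\big(\BB_u\cap\{s>\tau\}\big),\qquad
d(\tau)=\dist(E,F_\tau).
\]
The set $\BB_u\cap\{s>\tau\}=\{\tau<s<1,\ u(s)<\abs y<\sqrt{1-s^2}\}$ is
homeomorphic to the product of two intervals and an $(n-2)$-sphere. Since
$n\ge3$, both $E$ and $F_\tau$ are therefore connected. Their diameters are at
least $2\delta$, where
\[
\delta=\tfrac12\min\{\diam E,\ \diam F_{\tau_\circ}\}>0 .
\]

\begin{lemma}\label{lem:hull}
If $s>\tau$ and the sphere $\Sigma=\{s\}\times\{\abs y=\rho\}$ lies in $\BB_u$,
then $\diam f(\Sigma)\ge d(\tau)$.
\end{lemma}

\begin{proof}
The convex hull $K\subset\BB$ of $f(\Sigma)$ has the same diameter as
$f(\Sigma)$ and meets $F_\tau$. It remains to see that $K$ meets $E$. The axis
$\{y=0\}$ intersects $\BB_u$ exactly in $h(E)$. So if $K$ missed $E$, the map
$(s',y)\mapsto(s,\rho y/\abs y)$ would retract the contractible set $h(K)$ onto
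$\Sigma$. Then $\Sigma$ would be contractible, which it is not.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $h\in\W^{1,n}(\BB,\R^n)$ and $f\in\W^{1,p}(\BB_u,\R^n)$, where
$n-1\le p<\infty$. Let $v\in\W^{1,n}(\R^n)$ be an extension of the first
coordinate of $h$. Then for $0<\tau\le\tau_\circ$ we have $d(\tau)>0$ and
\begin{align}
\tau^n\log\frac{\delta}{d(\tau)}
 &\le C\int_{\{\tau/2<v<\tau\}}\abs{\nabla v}^n, \label{eq:lower}\\
\tau\,d(\tau)^p\int_{u(2\tau)}^{1/2}\rho^{\,n-2-p}\dd\rho
 &\le C\int_{\BB_u}\abs{Df}^p. \label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:lower} we may assume that $d(\tau)<\delta$. Take $a\in E$ and
$a'\in F_\tau$ with $\abs{a-a'}<\delta$. Every sphere with center $a$ and
radius $\rho\in(\abs{a-a'},\delta)$ meets both $E$ and $F_\tau$, because each
of these sets is connected, has a point inside the sphere, and has diameter
greater than $2\rho$. The truncation $w=\min\{\max\{v,\tau/2\},\tau\}$ is
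continuous in $\BB$, equals $\tau/2$ on $E$ and equals $\tau$ on $F_\tau$.
Lemma~\ref{lem:ring} with $k=q=n$ gives
\[
\Big(\frac\tau2\Big)^n\log\frac{\delta}{\abs{a-a'}}
\le C\int_{\R^n}\abs{\nabla w}^n=C\int_{\{\tau/2<v<\tau\}}\abs{\nabla v}^n .
\]
Letting $\abs{a-a'}\to d(\tau)$, we obtain $d(\tau)>0$ and \eqref{eq:lower}.

For \eqref{eq:upper}, let $A=\{y\in\R^{n-1}\colon u(2\tau)<\abs y<\frac12\}$,
so that $(\tau,2\tau)\times A\subset\BB_u$. For almost every $s\in(\tau,2\tau)$
the continuous map $f(s,\cdot)$ is in $\W^{1,p}(A,\R^n)$. By
Lemma~\ref{lem:hull}, we can apply Lemma~\ref{lem:ring} to it with $k=n-1$,
$q=p$ and $\lambda=d(\tau)$:
\[
d(\tau)^p\int_{u(2\tau)}^{1/2}\rho^{\,n-2-p}\dd\rho
\le C\int_A\abs{Df(s,y)}^p\dd y .
\]
Integrate over $\tau<s<2\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:slit}}

Suppose that $f\in\W^{1,n-1}$, and apply Lemma~\ref{lem:gap} with $u\equiv0$
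and $p=n-1$. Since $d(\tau)>0$ and $\int_0^{1/2}\rho^{-1}\dd\rho=\infty$, the
left side of \eqref{eq:upper} is infinite. The right side is finite, a
contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The nonexistence part of Theorem \ref{thm:main}}
Let $h\colon\BB\onto\BB_u$ be a homeomorphism with $h\in\W^{1,n}$ and
$f\in\W^{1,p}$, $p>n-1$. As $\BB_u$ is bounded, we may take $p<\infty$. Keeping
only the range $u(2\tau)<\rho<2u(2\tau)$ in \eqref{eq:upper}, we get
\[
\tau\,d(\tau)^p\le C\,u(2\tau)^{p-n+1}.
\]
Take logarithms, multiply by $\tau^n$ and use \eqref{eq:lower}. Since
$p-n+1>0$, the result is
\begin{equation}\label{eq:key}
\tau^n\log\frac1{u(2\tau)}
\le C\int_{\{\tau/2<v<\tau\}}\abs{\nabla v}^n+C\tau^n\log\frac1\tau,
\qquad 0<\tau\le\tau_\circ .
\end{equation}
The right side tends to $0$ with $\tau$, by dominated convergence. The left
side equals $2^{-\alpha}\tau^{n-\alpha}-\tau^n$. Hence $\alpha<n$. \qed

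\subsection{The existence part of Theorem \ref{thm:main}}\label{sec:exist}
Write $\rho=\abs x$ and
\[
b=b(\rho)=\sqrt{1-\rho^2},\qquad
g=g(\rho)=u^{-1}(\rho)=\log^{-1/\alpha}(e/\rho),\qquad g(0)=0 .
\]
Then $\BB_u=\{(s,x)\in\BB\colon s<g\}$, and with $c=\alpha$ we have
\begin{equation}\label{eq:g}
0<g'\le\frac{g}{c\rho}\qquad\text{for }0<\rho<1 .
\end{equation}
Let $\rho_\circ\in(0,1)$ be the unique solution of $g=b$, and put
$\kappa=2b(\rho_\circ)/\rho_\circ$. Define $h(t,x)=(H(t,x),x)$ on $\BB$ by
\[
H=\begin{cases}
\dfrac{t-b}2+(1-z)^+g & \text{if }\rho\le\rho_\circ,\\[6pt]
t & \text{if }\rho\ge\rho_\circ,
\end{cases}
\qquad\text{where } z=\frac{b-t}{\kappa\rho}\in(0,\infty].
\]
At $\rho=\rho_\circ$ we have $g=b$ and $1-z=(b+t)/(2b)$, so the two formulas
agree. Near each point of the axis in $\BB$ the term $(1-z)^+g$ vanishes. Thus
$h$ is locally Lipschitz in $\BB$.

In the region $V=\{(t,x)\in\BB\colon\rho<\rho_\circ,\ z<1\}$ we compute
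\[
H_t=\frac12+\frac g{\kappa\rho},\qquad
H_\rho=-b'H_t+(1-z)g'+z\,\frac g\rho .
\]
Almost everywhere else $(H_t,H_\rho)$ is $(\frac12,-\frac12b')$ or $(1,0)$,
according as $\rho<\rho_\circ$ or $\rho>\rho_\circ$. Since $b'$ is bounded on
$[0,\rho_\circ]$, \eqref{eq:g} provides a constant $L$ such that
\begin{equation}\label{eq:H}
H_t\ge\tfrac12\quad\text{and}\quad\abs{\nabla_xH}\le L\,H_t
\qquad\text{almost everywhere in }\BB .
\end{equation}

\smallskip
\emph{The image is $\BB_u$.} For fixed $x$, the function $H$ is strictly
increasing in $t\in(-b,b)$. If $0<\rho<\rho_\circ$, then $z=0$ at $t=b$ and
$z=2b/(\kappa\rho)>1$ at $t=-b$, so the range of $H$ is $(-b,g)$. The range is
$(-1,0)$ if $\rho=0$, and $(-b,b)$ if $\rho\ge\rho_\circ$. Thus $h$ is a
bijection of $\BB$ onto $\BB_u$, with Jacobian $H_t>0$.

\smallskip
\emph{The inverse is Lipschitz.} Let $(t,x),(t',x')\in\BB$ with $t'\ge t$, and
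put $\mu=t'-t-L\abs{x'-x}$. If $\mu>0$, then by \eqref{eq:H} the derivative of
$H$ along the vector $(t'-t,x'-x)$ is at least $\mu/2$ almost everywhere. As
$H$ is locally Lipschitz and $\BB$ is convex, this gives
$H(t',x')-H(t,x)\ge\mu/2$. So, whatever the sign of $\mu$,
\[
\abs{t'-t}\le L\abs{x'-x}+2\,\abs{H(t',x')-H(t,x)} .
\]
Hence $f$ is Lipschitz with constant $L+3$.

\smallskip
\emph{The energy is finite.} By \eqref{eq:H} we have $\abs{Dh}\le CH_t$. For
$0<\rho<\rho_\circ$, the section of $V$ over $x$ is an interval of length
$\kappa\rho$. Therefore
\begin{equation}\label{eq:energy}
\int_\BB\abs{Dh}^n\le C+C\int_V\Big(\frac g\rho\Big)^n
\le C+C\int_0^1g(\rho)^n\,\frac{\mathrm d\rho}\rho .
\end{equation}
Since $g^n=\log^{-n/\alpha}(e/\rho)$, the last integral converges when
$\alpha<n$. \qed

\section{Proof of Theorem \ref{thm:test}}

Assume (a). The derivation of \eqref{eq:key} is valid for every profile that is
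positive on $(0,1]$. As in Maz'ya's truncation method \cite{M}, we integrate
over the levels. By Fubini's theorem,
\[
\int_0^\infty\bigg(\int_{\{\tau/2<v<\tau\}}\abs{\nabla v}^n\bigg)
\frac{\mathrm d\tau}\tau=\log2\int_{\{v>0\}}\abs{\nabla v}^n<\infty .
\]
So dividing \eqref{eq:key} by $\tau$ and integrating over $(0,\tau_\circ)$
gives (b).

Assume (b). The function $g=u^{-1}$ is of class $\mathscr C^1(0,1]$ and
satisfies \eqref{eq:g}. Hence Section~\ref{sec:exist} applies unchanged up to
and including \eqref{eq:energy}. Now (c) follows, because
\[
\int_0^1g(\rho)^n\,\frac{\mathrm d\rho}\rho
=\int_0^1\!\int_0^{g(\rho)}ns^{n-1}\dd s\,\frac{\mathrm d\rho}\rho
=n\int_0^1s^{n-1}\log\frac1{u(s)}\dd s<\infty .
\]
Finally, (c) trivially implies (a). \qed

\end{document}
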